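# The zero-temperature orbital susceptibility of Bloch electrons at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briet, Cornean and Savoie obtained the zero-temperature orbital susceptibility of a three-dimensional Bloch gas for insulators and for one-band metals with a regular Fermi surface. They left semimetals open. We remove all hypotheses on the band structure. The zero-temperature limit exists in $[-\infty,\infty]$ at every density, and it is finite and analytic off a discrete set of densities. The susceptibility is always $O(1/T)$, and this exponent is optimal. For semimetals we prove finite, logarithmic and power laws, and we realize each by a smooth periodic potential. We also extend the Landau–Peierls formula to a convergent series.

## 1. Setting and results

We use the setting of [1], with $e/c=1$. Let $V\in C^\infty(\mathbb R^3/\mathbb Z^3)$ be real. The Bloch fibres $h(k)=\frac12(-i\nabla+k)^2+V$ have eigenvalues $E_1(k)\le E_2(k)\le\cdots$. Put $E_0=\min E_1$. The integrated density of states $\mathcal N$ is continuous, since there are no flat bands [2].

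Let $\chi^{gc}(\beta,\mu)$ be the second derivative at $B=0$ of the bulk pressure of the spinless Fermi gas in the field $Be_3$. Write $T=1/\beta$. If $\mu(\beta,\rho)$ is the chemical potential at density $\rho>0$, set
$$\chi(\beta,\rho)=\chi^{gc}(\beta,\mu(\beta,\rho)).$$
By [1, Theorem 1.1], $\mu(\beta,\rho)\to E_F$ as $\beta\to\infty$, where $E_F$ is the midpoint of the possibly degenerate interval $\{\mathcal N=\rho\}$.

### Previous results

Theorem 1.2 of [1] gives $\lim_{\beta\to\infty}\chi(\beta,\rho)$ in two cases: when $E_F$ is in an open gap, and when $E_F$ is inside exactly one band and the Fermi surface is smooth and non-degenerate. It also gives the Landau–Peierls formula with error $o(k_F)$, where $k_F=(6\pi^2\rho)^{1/3}$. Remark 7 there states the semimetal case $\max E_N=\min E_{N+1}$ as an open problem.

Later rigorous work treats disordered systems at positive temperature [3], gapped tight-binding models and an example of their gapless limit [4], and the atomic limit [5]. I know of no rigorous solution of the semimetal problem. Divergences at band crossings, including the logarithm at Weyl points, are well known in physics for effective Hamiltonians [6, 7, 8].

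On the spectral side, Gérard [9] continued periodic resolvents across the spectrum off a discrete set. Threefold conical points were constructed in [10]. Twofold Weyl points were recently constructed by Lyman and Weinstein [11], using a periodic magnetic potential.

### New results

Put $v_a=\partial_{k_a}h$, $R=(h(k)-z)^{-1}$ and $\tau(A)=(2\pi)^{-3}\int_{[-\pi,\pi]^3}\operatorname{Tr}A(k)\,dk$. Define
$$\Phi(z)=\tau\big((Rv_1Rv_2)^2\big),\qquad K(z)=-\frac1{2\pi}\int_{E_0-1}^z\Phi,\qquad X=\operatorname{Im}K(\cdot+i0).$$
We will see that $X$ is a tempered distribution.

A *power-log series* is a series
$$\sum_{j=0}^J\ \sum_{s\in\epsilon\mathbb Z,\ s\ge s_0}c_{s,j}\,\zeta^s\log^j\zeta,\qquad 1/\epsilon\in\mathbb N,$$
which converges absolutely for small $\zeta\neq0$.

**Theorem 1.** The following hold for every $V$.

**(a)** On each side of every energy $E$, both $X$ and $\mathcal N$ are power-log series in the distance to $E$. In particular they are real analytic off a locally finite set $\mathcal S$. If $E_F\notin\mathcal S$, then $\chi(\beta,\rho)\to X(E_F)$.

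An energy $E$ is not in $\mathcal S$ if every eigenvalue $E_j(k)$ equal to $E$ is simple and has nonzero gradient. Outside a set of densities having finitely many points in each bounded interval, the limit is real analytic in $\rho$ and is attained with error $O(T^2)$.

**(b)** For $\beta\ge1$ and $\mu$ in a compact set, $|\chi^{gc}(\beta,\mu)|\le C\beta$.

**(c)** For every $\rho>0$, either $\chi(\beta,\rho)$ has a finite limit as $\beta\to\infty$, or
$$\chi(\beta,\rho)\sim c\,\beta^{a}(\log\beta)^{b}(\log\log\beta)^{d}$$
with $c\ne0$, $a,b,d\in\mathbb Q$ and $0\le a\le1$. In particular, the limit always exists in $[-\infty,\infty]$.

Now consider a semimetal: $\max E_N=\min E_{N+1}=E_F$ and $\rho=N$. A *node* is a point $k_*$ with $E_F\in\sigma(h(k_*))$. Let $M(q)$ be the matrix of $h(k_*+q)-E_F$ on the spectral subspace of the eigenvalues near $E_F$, in an analytic orthonormal frame.

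The node is *quadratic* if $M(q)=O(|q|^2)$ and $M(q)^{-1}=O(|q|^{-2})$. It has *order $n$* if
$$M(q)=q_1\Sigma_1+q_2\Sigma_2+q_3^n\Sigma_3+o(|q_1|+|q_2|+|q_3|^n),$$
where $\sum\xi_j\Sigma_j$ is invertible for all $\xi\in\mathbb R^3\setminus\{0\}$. Nodes of order one are conical, and twofold conical nodes are *Weyl nodes*.

For a twofold node of order $n$, expand $\Sigma_j=t_j+\sum_a\Lambda_{aj}\sigma_a$ in Pauli matrices and put
$$g=\Lambda^{\mathsf T}\Lambda-tt^{\mathsf T},\qquad \mathfrak v=\frac{g_{11}g_{22}-g_{12}^2}{|\det\Lambda|}.$$
We will see that $g$ is positive definite, so $\mathfrak v>0$.

**Theorem 2.** For a semimetal:

**(a)** If all nodes are quadratic, $\chi(\beta,\rho)$ has a finite limit.

**(b)** If all nodes are conical, of any multiplicities, then $\chi(\beta,\rho)=\gamma\log\beta+C+o(1)$ for some constants $\gamma,C$. If all are Weyl nodes, then
$$\gamma=-\frac1{12\pi^2}\sum_{\rm nodes}\mathfrak v<0 .$$

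**(c)** If all nodes are twofold and have the same even order $n$, then $\chi(\beta,\rho)\sim-c\,\beta^{1-1/n}$ with $c>0$.

**Theorem 3.** There are real potentials $V\in C^\infty(\mathbb R^3/\mathbb Z^3)$ giving semimetals of each of the following kinds: all nodes quadratic; all nodes Weyl; all nodes twofold of any prescribed even order.

Thus infinite limits do occur, and $\beta$ in Theorem 1(b) cannot be replaced by $\beta^a$ for any $a<1$. I do not claim that $a=1$ or $d\neq0$ occurs in Theorem 1(c).

**Theorem 4.** For small $\rho$, $\lim_{\beta\to\infty}\chi(\beta,\rho)=k_F\,G(k_F^2)$, with $G$ analytic at $0$. If $\mathsf H$ is the Hessian of $E_1$ at $0$, then
$$G(0)=-\frac{\mathsf H_{11}\mathsf H_{22}-\mathsf H_{12}^2}{24\pi^2(\det\mathsf H)^{1/3}}.$$

This agrees with the coefficient in [1] when the field is along a principal axis of $\mathsf H$.

## 2. A resolvent formula

The operators $v_aR$ belong to the Schatten class $\mathfrak S_4$, and $R\in\mathfrak S_2$. This justifies the traces and cyclic permutations below. The resolvent identity gives
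$$|\Phi(z)|\le C\Big(1+\frac{1+|z|}{\operatorname{dist}(z,[E_0,\infty))}\Big)^4. \tag{1}$$
Hence $X$ is a tempered distribution. Since $\Phi(\bar z)=\overline{\Phi(z)}$, it vanishes below $E_0$.

Put $D=v_1Rv_2-v_2Rv_1$. Our only input from magnetic perturbation theory is the formula of [1, §§3.1–3.2]:
$$\chi^{gc}=\frac{i}{2\pi\beta}\int_\Gamma\log(1+e^{\beta(\mu-z)})\,\Psi(z)\,dz,$$
$$\Psi=-\tfrac12\tau(RDRDR)+\tfrac12\tau\big(R^2(v_1Rv_1R+v_2Rv_2R-R)\big).$$
Here $\Gamma$ encircles $[E_0,\infty)$ positively within the strip $|\operatorname{Im}z|<\pi T$.

Let $w_T(x)=(4T\cosh^2(x/2T))^{-1}$. The density is $\rho=(\mathcal N*w_T)(\mu)$. The next lemma is a version of Fukuyama's formula [12].

**Lemma 5.** With $U_a=\tau(R^2v_aR^2v_a)$,
$$\Phi'=\tau(R^2DRD)+\tfrac12(U_1+U_2), \tag{2}$$
$$\chi^{gc}(\beta,\mu)=\operatorname{Im}\int_{\mathbb R+iT}w_T(z-\mu)K(z)\,dz=(X*w_T)(\mu). \tag{3}$$

*Proof.* Write $[abcd]=\tau(R^2v_aRv_bRv_cRv_d)$ and $S=[1212]+[2121]$. Then
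$$\Phi'=2S,\qquad \tau(R^2DRD)=S-[1221]-[2112].$$
The traces are periodic in $k$, and $\partial_aR=-Rv_aR$, $\partial_av_b=\delta_{ab}$. The identity $\tau(\partial_2(R^2v_1Rv_2Rv_1))=0$ therefore reads $S+2[1221]=U_1$. Similarly $S+2[2112]=U_2$. This proves (2).

The second term of $\Psi$ equals $\frac14\sum_{a=1}^2\tau(R\,\partial_a^2R)=-\frac14(U_1+U_2)$. So $\Psi=-\frac12\Phi'=\pi K''$. Two integrations by parts give
$$\chi^{gc}=\frac i2\int_\Gamma w_T(z-\mu)K(z)\,dz.$$
Deform $\Gamma$ into the lines $\mathbb R\pm i\eta$ and use $K(\bar z)=\overline{K(z)}$. Taking $\eta=T$, and then $\eta\downarrow0$, gives (3). ∎

We will often use the following consequence of analytic perturbation theory. Near any real point $(k_*,E)$,
$$R=W(M+E-z)^{-1}W^*+R^\perp,\qquad M=W^*(h-E)W. \tag{4}$$
Here $W(k)$ is an analytic isometry from some $\mathbb C^r$, $r\geq0$, onto the spectral subspace of the eigenvalues near $E$. The reduced resolvent $R^\perp$ is analytic in $(k,z)$ as an operator $L^2\to H^2$.

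## 3. Proof of Theorem 1(a)

"Subanalytic" means globally subanalytic. We use three known facts.

- **(F1)** A subanalytic function of one variable has a convergent Puiseux–Laurent expansion at $0^+$ [13].
- **(F2)** If $f(y,k)$ is subanalytic and integrable in $k$ for every $y$, then $\int f(y,k)\,dk$ is a polynomial in subanalytic functions and logarithms of positive subanalytic functions [14], [15, Theorem 1.3].
- **(F3)** Subanalytic families of nonempty sets have subanalytic selections. Subanalytic functions on a box are $C^1$ on an open subanalytic set of full measure. The number of connected components is bounded in a subanalytic family [16].

**Lemma 6.** For each real $E$, the functions $\Phi(E+\zeta)$ and $\tau(R^2)(E+\zeta)$ are power-log series for small $\zeta$ with $\operatorname{Im}\zeta>0$.

*Proof.* Divide $[-\pi,\pi]^3$ into finitely many small closed boxes, such that (4) holds near each of them. On each box, either integrand at $z=E+iy$ is an analytic function of $(k,y)$ divided by $\det(M(k)-iy)^4$. Its real and imaginary parts are therefore subanalytic for $0<y<y_0$.

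By (F2) and (F1), the integral is a power-log series in $y$. Substitute $y=-i\zeta$. The resulting series is holomorphic in a half-disc and agrees with our holomorphic function on the vertical radius. The identity theorem finishes the proof. ∎

Primitives of power-log series are power-log series. Also $\pi\mathcal N''=\operatorname{Im}\tau(R^2)(\cdot+i0)$. So near $E$, both $X$ and $\mathcal N$ are imaginary parts of boundary values of such series. This gives the one-sided expansions and shows that the set $\mathcal S$ where $X$ or $\mathcal N$ is not analytic is locally finite.

If $X$ is continuous near $E_F$, then (3) gives $\chi(\beta,\rho)\to X(E_F)$. Indeed, $w_T$ is an approximate identity, and it is exponentially small with all its derivatives away from $0$.

Near a simple eigenvalue, (4) gives
$$\operatorname{Tr}(Rv_1Rv_2)^2=\sum_{p=1}^4\frac{a_p(k)}{(E_j(k)-z)^p}+\text{analytic}, \tag{5}$$
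with real-valued analytic $a_p$. Suppose all eigenvalues equal to $E$ are simple and have nonzero gradient. A partition of unity and the coarea formula then show that $X$ and $\mathcal N$ are $C^\infty$ near $E$. Their convergent one-sided expansions must be their Taylor series, so $E\notin\mathcal S$.

Finally, enlarge $\mathcal S$ to $\mathcal S'$ by adding the zeros of $\mathcal N'$ in the spectrum. A nonzero power-log series has no zeros near $0^+$, so $\mathcal S'$ is locally finite. If $\rho\notin\mathcal N(\mathcal S')$, then $\mathcal N'(E_F)>0$ and $E_F$ is analytic in $\rho$. Since $w_T$ is even,
$$\rho=\mathcal N(\mu)+O(T^2),\qquad \chi=X(\mu)+O(T^2).$$
This proves the last assertion. ∎

## 4. Proof of Theorem 1(b)

It suffices to prove
$$|\Phi'(x+iy)|\le Cy^{-3}\qquad(x\text{ in a compact set},\ 0<y\le1). \tag{6}$$
Two integrations then give $|K(x+iy)|\le C/y$. In the contour integral (3), the part $|x-\mu|\le1$ is thus $O(\beta)$. The rest is exponentially small by (1).

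By compactness we may work on a small box in $k$, with $z=x+iy$ close to a fixed $E$, where (4) holds. By (F3), choose a subanalytic unitary matrix $O(k)$ diagonalizing $M(k)$. Let $u_i=WOe_i$ be the resulting eigenvectors of $h$, with eigenvalues $\lambda_i$. Put $d_i=|\lambda_i-z|\ge y$.

Let $\mathcal G$ be the finite family consisting of $k_1$, $k_2$, the real and imaginary parts of the entries of $O$, and the functions $\theta_i=\arctan((\lambda_i-x)/y)$. All are bounded and subanalytic in $(k,z)$. With $\nabla=(\partial_1,\partial_2)$, set
$$\mathcal J=\sum_{f,f'\in\mathcal G}|\nabla f\wedge\nabla f'|\ \ge1 .$$
Each summand is the absolute Jacobian of a map $k\mapsto(f,f',k_3)$. This map has bounded range. By (F3), the number of regular preimages of a point is bounded uniformly in $z$. The area formula gives
$$\int\mathcal J\,dk\le C\quad\text{uniformly in }z. \tag{7}$$

Let $p_{ij}=(\langle u_i,v_au_j\rangle)_{a=1,2}$. These vectors are bounded. Almost everywhere,
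$$p_{ii}=\nabla\lambda_i=\frac{d_i^2}{y}\nabla\theta_i,\qquad p_{ij}=(\lambda_j-\lambda_i)\langle u_i,\nabla u_j\rangle\quad(i\ne j).$$
Here $\langle u_i,\nabla u_j\rangle=(O^*\nabla O+O^*(W^*\nabla W)O)_{ij}$, and $|\lambda_j-\lambda_i|\le d_i+d_j\le2d_id_j/y$. So every $p_{ij}$ is a linear combination of the $\nabla f$, $f\in\mathcal G$, with coefficients $O(d_id_j/y)$. Consequently
$$\frac{|p_{ij}|}{d_id_j}\le\frac{C\mathcal J}{y},\qquad \frac{|p_{ij}\wedge p_{jl}|}{d_id_j^2d_l}\le\frac{C\mathcal J}{y^2}. \tag{8}$$

Insert $R=\sum_i(\lambda_i-z)^{-1}|u_i\rangle\langle u_i|+R^\perp$ into the integrands in (2). Count the singular factors $(\lambda_i-z)^{-1}$ with multiplicity.

Terms with at most three singular factors are $O(y^{-3})$. A term with exactly four contains two singular resolvents joined by one $v_a$. It is $O(y^{-3}\mathcal J)$ by the first bound in (8).

A term with five singular factors has modulus
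$$\frac{|p_{ij}\wedge p_{jl}|\,|p_{lm}\wedge p_{mi}|}{d_i^2d_jd_ld_m}.$$
If $d_j\le d_m$, bound the second wedge by a constant, replace $d_m$ by $d_j$, and replace one $d_i$ by $y$. The second bound in (8) gives $O(y^{-3}\mathcal J)$. If $d_m\le d_j$, exchange the roles of the two wedges.

Now (7) yields (6). ∎

## 5. Proof of Theorem 1(c)

The gap case follows from part (a). So assume that $E_F$ is the only solution of $\mathcal N(E)=\rho$, and shift it to $0$. Write
$$\ell=\log\beta,\qquad \mu(\beta,\rho)=T\nu.$$
Below, $\delta$ denotes a small positive constant. It suffices to prove
$$\chi=c\,\beta^a\ell^b(\log\ell)^d(1+o(1))+o(1) \tag{9}$$
with rational exponents, allowing $c=0$. The bound $a\le1$ then follows from part (b). The main difficulty is to control cancellations between terms.

### Expansions

The distributions $e_\pm^s=E_\pm^s/\Gamma(s+1)$ are entire in $s$. Call $\partial_s^je_\pm^s$ a *monomial of degree $s$*. We have
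$$(E+i0)^s=\Gamma(s+1)(e_+^s+e^{i\pi s}e_-^s).$$
Taking Taylor coefficients in $s$ expresses $(E+i0)^s\log^j(E+i0)$ through monomials of degree $s$, also at negative integers.

By Section 3, for each $r$, both $X$ and $\mathcal N-\rho$ are finite real combinations of monomials, plus a tempered distribution that is $O(|E|^r)$ near $0$. The degrees lie in $\epsilon\mathbb Z$ and $j\le J$, with $\epsilon,J$ independent of $r$. The remainder contributes $O((T+|\mu|)^r)$ to the convolution with $w_T$.

A combination $Y$ of monomials of degree $s$ scales as $Y(TE)=T^s\sum_j\ell^jY_j(E)$, with $Y_j$ of the same kind. Hence
$$(Y*w_T)(T\nu)=T^s\sum_{j\le J}\ell^jH_j(\nu),\qquad H_j=Y_j*w_1. \tag{10}$$
Each $H_j$ is real analytic. We need two facts about $\nu\to+\infty$.

**(S)** Suppose $Y=f$ on $E>0$, where $f$ is $E^s$ times a polynomial in $\log E$. Taylor expansion of $f$ at $\nu$ gives the Sommerfeld asymptotic series
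$$(Y*w_1)(\nu)\sim\sum_{i\ge0}b_if^{(2i)}(\nu),\qquad b_i=\int\frac{x^{2i}w_1(x)}{(2i)!}\,dx.$$
Here $b_0=1$ and $b_i\to2$.

**(E)** Suppose $\operatorname{supp}Y\subset(-\infty,0]$. Expanding $w_1$ shows that, for $\nu>0$, $(Y*w_1)(\nu)$ is a convergent power series in $e^{-\nu}$ with no constant term. In particular,
$$(\partial_s^je_-^s*w_T)(T\nu)=\sum_{i\ge1}(-1)^{i-1}e^{-i\nu}(T/i)^s\log^j(T/i).$$

By continuity of $\mathcal N$ and uniqueness of $E_F$,
$$|\mathcal N(\pm x)-\rho|\sim c_\pm x^{\alpha_\pm}\log^{m_\pm}(1/x)\qquad(x\downarrow0),$$
with $c_\pm>0$, rational $\alpha_\pm>0$, and integers $m_\pm\ge0$. The density equation is $N_+=N_-$, where
$$N_\pm=\big((|\mathcal N-\rho|1_{\pm E>0})*w_T\big)(\mu).$$
Abbreviate $\alpha=\alpha_+$ and $m=m_+$.

### Case 1: $(\alpha_-,m_-)=(\alpha,m)$

Put $y=1/\ell$ and $\sigma=T^\epsilon\ell^J$. For any $r$, (10) gives, locally uniformly in $\nu$,
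$$T^{-\alpha}\ell^{-m}(N_+-N_-)=F(\nu,\sigma,y)+O(T^r).$$
Here $F$ is analytic in $\nu$ and polynomial in $\sigma,y$, and
$$F(\cdot,0,0)=(c_+E_+^\alpha-c_-E_-^\alpha)*w_1.$$
This function has positive derivative and a unique zero $\nu_0$. Monotonicity of the density in $\mu$ gives $\nu\to\nu_0$. The implicit function theorem then gives $\nu=\tilde\nu(\sigma,y)+O(T^r)$, with $\tilde\nu$ analytic at $0$.

Take $r$ large and substitute into the expansion of $X*w_T$. We obtain
$$\chi=\sigma^{-p}y^{-p'}\tilde F(\sigma,y)+o(1),$$
with integers $p,p'$ and $\tilde F$ analytic at $0$. Since $\sigma$ is smaller than every power of $y$, either $\tilde F\equiv0$ or $\tilde F\sim c\,\sigma^iy^j$. This proves (9).

### The remaining cases

We only use the expansions above and the monotonicity and polynomial growth of $\mathcal N-\rho$. So we may reflect the energy axis and assume that
$$\kappa:=\alpha-\alpha_->0,\qquad\text{or}\qquad \kappa=0\ \text{ and }\ m_->m.$$
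Then $N_+/N_-\to0$ for each fixed $\nu$, so the solution satisfies $\nu\to+\infty$.

For $E<0$ we have $w_T(\mu-E)=\beta e^{-\nu}e^{\beta E}(1+O(e^{-\nu}))$. Therefore
$$N_-=e^{-\nu}T^{\alpha_-}Q(\ell)\big(1+O(T^\delta+e^{-\nu})\big), \tag{11}$$
where $Q$ is a polynomial of degree $m_-$. Since $N_+\ge N_+|_{\mu=0}\ge cT^\alpha$, it follows that $\nu=O(\ell)$. Now (10) and (S) give $N_+\sim c_+\mu^\alpha\ell^m$, and hence
$$e^{-\nu}\sim c\,T^\kappa\nu^\alpha\ell^{\,m-m_-}. \tag{12}$$
Because $\mu=O(T\ell)$, monomials of positive degree contribute $o(1)$ to $\chi$.

### Case 2: $\kappa=0$

Put $r=m_--m\ge1$. By (12), $\nu\sim r\log\ell$.

Apply (10) to the part $Y$ of $X$ of a given degree $s\le0$. Let $b$ be its degree in $\log E$ on $E>0$, with $b=-1$ if it vanishes there.

For $j\le b$, (S) gives $H_j\sim c\,\nu^s\log^{b-j}\nu$. If $b\geq0$, these terms of $\sum_j\ell^jH_j$ therefore have sum $\sim c\,\ell^b\nu^s$.

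For $j>b$, (E) applies. Either $H_j=0$, or $H_j\sim ce^{-i\nu}$ for some $i=i(j)\ge1$. In the latter case
$$\ell^jH_j\sim c'\ell^{\,j-ir}\nu^{i\alpha}.$$
Since $i\alpha>0\ge s$, different indices $j\ge b$ give different pairs of exponents. No cancellation is possible, and (9) follows.

### Case 3: $\kappa>0$

Now $\nu\sim\kappa\ell$ and $e^{-\nu}=O(T^\delta)$. Split the part of $X$ of degree $\le0$ as $X_++X_-$, according to the side of the monomials. Assign to $X_-$ the monomials supported at $0$, namely $e_+^{-i}=(-1)^{i-1}e_-^{-i}$ for $i\ge1$. The remaining monomials on the positive side are linearly independent on $E>0$. Correspondingly, $\chi=\chi_++\chi_-+o(1)$.

Put $L=\log(1/\mu)=\ell-\log\nu$. Write $\doteq$ for equality up to a factor $1+O(\ell^{-\infty})$. Whenever the corresponding combination is nonzero, (10), (S) and (E) give
$$N_+\doteq\mu^\alpha A(1/\nu,L),\qquad \chi_+\doteq\mu^{-a}B(1/\nu,L),\qquad \chi_-\doteq e^{-\nu}T^{-a_-}Q_1(\ell). \tag{13}$$
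Here $-a$ and $-a_-$ are the lowest degrees in $X_+$ and $X_-$, and $Q_1$ is a nonzero polynomial.

The functions $A(t,L)$ and $B(t,L)$ are polynomials in $L$, of degrees $m$ and $b$. Their coefficients are smooth even functions of $t$, obtained from (S) by Borel's lemma. Their leading coefficients are nonzero at $t=0$.

By (12) and (13), each of $\chi_\pm$ has the form (9). So we may assume that both are present, and we must study their ratio.

Set
$$x=\frac{\log\ell}{\ell},\qquad y=\frac1\ell,\qquad u=\frac\nu\ell,\qquad \eta=\frac L\ell=1-x-y\log u,\qquad \lambda=\alpha+m-m_-.$$
Let a hat denote division by the leading power of $\ell$. For example,
$$\hat A=y^mA(y/u,\eta/y)=c\,\eta^m\big(1+c'y/\eta+O(y^2)\big).$$
The functions $\hat A,\hat B,\hat Q,\hat Q_1$ are smooth and nonzero near $(u,x,y)=(\kappa,0,0)$. The logarithm of $N_+=N_-$ reads
$$u=\kappa-\lambda x+y\big(\log\hat Q-\alpha\log u-\log\hat A\big)+O(\ell^{-\infty}). \tag{14}$$
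Treat $x,y$ as independent variables, and let $\tilde u(x,y)$ be the smooth solution of (14) without the error term. Then $u=\tilde u+O(\ell^{-\infty})$ and
$$\tilde u=u_0+y\big(c_0-\alpha\log u_0-m\log(1-x)\big)+O(y^2),\qquad u_0=\kappa-\lambda x.$$
Eliminating $e^{-\nu}$ between (11) and (13) gives, for some rational $p,p'$,
$$\frac{\chi_-}{\chi_+}\doteq T^p\ell^{p'}Z(x,y),\qquad Z=\left.u^{\alpha+a}\frac{\hat Q_1\hat A}{\hat Q\hat B}\right|_{u=\tilde u}.$$

If $(p,p')\ne(0,0)$, one of $\chi_\pm$ dominates and (9) holds. Suppose $p=p'=0$. If the Taylor series of $1+Z$ is nonzero, then $1+Z\sim cx^iy^j$, where $i+j$ is minimal and, subject to that, $i$ is maximal. Again (9) holds.

It remains to consider the case where $Z$ has Taylor series $-1$. At $y=0$, the function $(\kappa-\lambda x)^{\alpha+a}(1-x)^{m-b}$ must be constant. Thus either
$$\lambda=\kappa,\ \ b-m=\alpha+a,\qquad\text{or}\qquad\lambda=0,\ \ b=m.$$
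The coefficient of $y$ in $\log|Z|$ must also vanish:
$$(\alpha+a)\frac{c_0-\alpha\log u_0-m\log(1-x)}{u_0}+(b-m)\frac{\log u_0}{1-x}+c_1+\frac{c_2}{1-x}=0.$$
Since $\log(1-x)$ is not a rational function, its coefficient is zero. In the first alternative this says $\kappa=\alpha+m$, contradicting $\kappa<\alpha$. In the second it says $m=0$.

Hence $b=m=0$, and $\alpha=m_-$ is an integer. By (S), the Taylor series of $A$ is then a polynomial. By (14), the Taylor series of $\tilde u$ is a convergent series in $y$ alone. The formal identity $Z=-1$ now forces the Taylor series of $B$ to converge. By (S), that series is a nonzero multiple of
$$1+\sum_{i\ge1}b_i\,a(a+1)\cdots(a+2i-1)\,t^{2i},$$
which diverges for $a>0$. So $a=0$. Then $\chi_+$ is bounded and $\chi_-/\chi_+\to-1$, whence $\chi\to0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Shift $E_F$ to $0$. The nodes are isolated, hence finite in number. Away from them, the integrand of $\Phi(iy)$ is bounded. Near a node we use (4) and
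$$W^*v_aW=\partial_aM+[W^*\partial_aW,M]. \tag{15}$$

**Quadratic nodes.** Put $d=|q|^2+y$. Each singular resolvent is $O(1/d)$, and (15) is $O(|q|)$. The terms of $\operatorname{Tr}(Rv_1Rv_2)^2$ with four, three, or at most two singular resolvents are respectively $O(|q|^4d^{-4})$, $O(|q|^2d^{-3})$ and $O(d^{-2})$. All are $O(d^{-2})$, so $\Phi(iy)=O(y^{-1/2})$.

Thus all exponents of $\Phi$ in Lemma 6 are at least $-1/2$. Hence $X$ is continuous near $0$, which proves (a).

**Nodes of order $n$.** The signature of $\sum\xi_j\Sigma_j$ is constant on the unit sphere and is reversed by $\xi\mapsto-\xi$. So half of the eigenvalues of $M(q)$ are positive and half are negative. Their moduli are comparable to $|q_1|+|q_2|+|q_3|^n$. Therefore $|\mathcal N(\pm x)-\rho|\asymp x^{2+1/n}$. We are in Case 1 of Section 5, and $\beta\mu\to\nu_0\in\mathbb R$.

Put $d=|q_1|+|q_2|+|q_3|^n+y$. Terms containing $R^\perp$ are $O(d^{-3})$, and their integrals are $o(y^{1/n-2})$. In the remaining term, substitute $q=(yq_1',yq_2',y^{1/n}q_3')$. By (15) and dominated convergence, with majorant $C(1+|q_1'|+|q_2'|+|q_3'|^n)^{-4}$,
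$$\Phi(iy)=\sum_{\rm nodes}\Phi_0(iy)+o(y^{1/n-2}).$$
Here
$$\Phi_0(z)=\frac1{(2\pi)^3}\int_{\mathbb R}I(q_3^n,z)\,dq_3,\qquad I(s,z)=\int_{\mathbb R^2}\operatorname{Tr}(R_0\Sigma_1R_0\Sigma_2)^2\,dq_1dq_2,$$
and $R_0=(q_1\Sigma_1+q_2\Sigma_2+s\Sigma_3-z)^{-1}$. The function $\Phi_0$ is homogeneous of degree $1/n-2$. Lemma 6 upgrades the estimate on the imaginary axis to
$$\Phi(z)=\sum_{\rm nodes}\Phi_0(z)+O(|z|^{1/n-2+\delta})\qquad(\operatorname{Im}z>0,\ z\to0). \tag{16}$$

For $n=1$, the substitution $q\mapsto-q$ gives $\Phi_0(i)=\Phi_0(-i)=\overline{\Phi_0(i)}$. So $\gamma=\frac1{2\pi}\sum\Phi_0(i)$ is real. By (16), $X(E)+\gamma\log|E|$ is continuous near $0$. Since $\beta\mu\to\nu_0$, (3) gives $\chi=\gamma\log\beta+C+o(1)$.

**The twofold integral.** With $\xi=(q_1,q_2,s)$, put
$$\Delta=-\det R_0^{-1}=|\Lambda\xi|^2-(t\cdot\xi-z)^2.$$
At $z=0$ this is the quadratic form $g$, which is positive definite by the signature argument above. Let $g_\perp$ be its upper left $2\times2$ block.

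Completing the square in $(q_1,q_2)$ gives $\Delta=|\eta|^2+\Delta_c(s,z)$. Here $d\eta=\sqrt{\det g_\perp}\,dq_1dq_2$, and $\partial_a\Delta=2f_a\cdot\eta$ for vectors with $f_a\cdot f_b=g_{ab}$.

Take first $s\neq0$ and $z$ real and small, so that $\Delta_c>0$. For $Y=R_0\Sigma_1R_0\Sigma_2$ we have $\operatorname{Tr}Y^2=(\operatorname{Tr}Y)^2-2\det Y$, with
$$\operatorname{Tr}Y=-\partial_1\partial_2\log\Delta=\frac{4(f_1\cdot\eta)(f_2\cdot\eta)}{\Delta^2}-\frac{2g_{12}}\Delta,\qquad\det Y=\frac{g_{11}g_{22}}{\Delta^2}.$$
The angular average of $\operatorname{Tr}Y^2$ is therefore
$$\frac{2(g_{11}g_{22}+2g_{12}^2)|\eta|^4}{\Delta^4}-\frac{8g_{12}^2|\eta|^2}{\Delta^3}+\frac{4g_{12}^2-2g_{11}g_{22}}{\Delta^2}.$$
Since $\int|\eta|^{2j}\Delta^{-j-2}d\eta=\pi/((j+1)\Delta_c)$, we get $I=-\frac{4\pi}3\sqrt{\det g_\perp}/\Delta_c$.

The quadratic form $\Delta_c$ satisfies $\Delta_c(1,0)>0>\Delta_c(0,1)$. So
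$$\Delta_c=-c(z-\lambda_-s)(z-\lambda_+s),\qquad c>0,\quad \lambda_-<0<\lambda_+.$$
As a quadratic form in $(\xi,z)$, $\Delta$ has determinant $-(\det\Lambda)^2$. This gives $c(\lambda_+-\lambda_-)=2|\det\Lambda|/\sqrt{\det g_\perp}$. By analytic continuation, for $\operatorname{Im}z>0$,
$$I(s,z)=\frac{2\pi\mathfrak v}3\,\frac{\lambda_+-\lambda_-}{(z-\lambda_-s)(z-\lambda_+s)}=\frac{2\pi\mathfrak v}3\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}{(z-\lambda s)^2}. \tag{17}$$

For $n=1$, the residue at $s=z/\lambda_+$ gives $\Phi_0(z)=-i\mathfrak v/(6\pi z)$. Thus each Weyl node contributes $-\mathfrak v/(12\pi^2)$ to $\gamma$. This proves (b).

For even $n$, with principal branches,
$$\int_{\mathbb R}(z-\lambda q^n)^{-2}dq=c_nz^{-2}(-z/\lambda)^{1/n},\qquad c_n>0.$$
By (17), $\sum\Phi_0=c_+(-z)^{1/n-2}+c_-z^{1/n-2}$ with $c_\pm>0$. Integrating (16), we find that near $0$ the distribution $X$ is an integrable function with
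$$X(E)\sim-\frac{c_\pm\sin(\pi/n)}{2\pi(1-1/n)}\,|E|^{1/n-1}\qquad(E\to0^\pm).$$
Together with (3) and $\beta\mu\to\nu_0$, this proves (c). ∎

## 7. Proof of Theorem 3

Let $f(k)=1+e^{ik_1}+e^{ik_2}$. Its zeros in the $(k_1,k_2)$-torus are $\pm(2\pi/3,-2\pi/3)$, and they are non-degenerate. Choose
$$S_0(k)=\begin{pmatrix}b(k_3)&f\\ \bar f&-b(k_3)\end{pmatrix},$$
with $b=\cos k_3$ for $n=1$, and $b=(1-\cos k_3)^{n/2}$ for even $n$. For quadratic nodes take instead $S_0=(|f|^2+1-\cos k_3)\sigma_3$ and $n=2$.

In each case $S_0$ is traceless and Hermitian, and its zeros have the required type. They form a finite set $Z=Z_+\sqcup(-Z_+)$, and
$$\|S_0(k)\|\ge c\operatorname{dist}(k,Z)^n. \tag{18}$$

Let $\mathcal T\ni S_0$ be the space of Hermitian $2\times2$ trigonometric polynomials with real Fourier coefficients and degree at most a fixed large number. The map $\mathsf j$ taking $S\in\mathcal T$ to its $n$-jets on $Z_+$ is onto the Hermitian jets. To see this, choose a Hermitian trigonometric polynomial $A$ with prescribed jets on $Z_+$ and zero jets on $-Z_+$, and take $A(k)+\overline{A(-k)}$.

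### Step 1: a nearest-neighbour model

We construct a $P\mathbb Z^3$-periodic set $Y\subset\mathbb Z^3$ and periodic real energies $m_y$, continuous in $S\in\mathcal T$ near $S_0$, with the following property. Let $\mathcal M(k;S)$ be the Bloch matrix of $m-\mathrm{Adj}_Y$, where $\mathrm{Adj}_Y$ is nearest-neighbour adjacency. Then the block of $\mathcal M$ complementary to two distinguished sites is invertible for all $k$, and the Schur complement is $S(k)$.

View $S$ as a real symmetric finite-range periodic operator on $\mathbb Z^3\times\{1,2\}$. Represent each site by a short straight segment, its *spine*. Represent each hopping allowed in $\mathcal T$ by two arcs, called *wires*, joining the two spines.

Modulo translations there are finitely many arcs. In dimension three we can choose them disjoint and polygonal, with axis-parallel sides and rational corners, meeting the spines only at their ends. Dilate until all periods, corners and endpoints lie in $2\mathbb Z^3$. Let $Y$ consist of the lattice points on the spines and wires. Two points of $Y$ are then adjacent only if they are consecutive on a spine or wire. A spine reads $a_0,c_1,a_1,\dots,c_r,a_r$, and wires are attached only at sites $a_i$.

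Give energy $2$ to all interior sites of a wire except the first. The determinant of the interior Jacobi matrix $J$ is a nonconstant affine function of the first energy. Eliminating the wire produces a hopping $-1/\det J$ between its ends, which can be any nonzero real number. It also produces diagonal terms at the ends, which we cancel by the choice of $m$ there. All other spine energies are zero, except that the on-site coefficients of $S$ are added at the sites $a_0$.

Next eliminate $c_i,a_i$ for $i\ge1$. Their block has the form $\left(\begin{smallmatrix}0&B\\B^*&*\end{smallmatrix}\right)$ with $B$ triangular and invertible, so it is invertible. The equations at the $c_i$ force $\psi(a_i)=(-1)^i\psi(a_0)$. Thus each wire hopping is transferred to the sites $a_0$, up to a fixed sign.

Finally, every hopping of $S$ is a sum of two nonzero numbers depending continuously on $S$ near $S_0$. The two wires realize these numbers.

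### Step 2: a continuum potential

This is a standard tight-binding reduction; compare [17]. Choose a radial $V_0\in C_c^\infty(\mathbb R^3)$, $V_0\le0$, such that $-\frac12\Delta+V_0$ has ground state energy $-\frac12$. Its normalized ground state $\varphi>0$ is radial and equals $ce^{-|x|}/|x|$ for large $|x|$. For large $L$ put
$$t=-\int V_0(x)\varphi(x)\varphi(x-Le_1)\,dx\asymp \frac{e^{-L}}L,\qquad V=\sum_{y\in Y}\Big(1+\frac{t\,m_y}{\langle\varphi,V_0\varphi\rangle}\Big)V_0(\cdot-Ly).$$
On a period cell, consider $h(k)=\frac12(-i\nabla+k/(PL))^2+V$. For representatives $y_1,\dots,y_p$ of $Y/P\mathbb Z^3$, define
$$u_a=\sum_{\gamma\in\mathbb Z^3}e^{ik\cdot(\gamma-x/(PL))}\varphi\big(x-L(y_a+P\gamma)\big),\qquad r_a=(h(k)+\tfrac12)u_a .$$

Writing subscripts for translation by $Ly$, we have
$$|\langle\varphi_{y'},V_{0,y''}\varphi_y\rangle|\le Ce^{-L(|y'-y''|+|y''-y|)}.$$
For $y''=y'$ adjacent to $y$, this matrix element equals $-t$. Distinct non-adjacent sites are at distance at least $\sqrt2$. Summing gives
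$$u_a=O(1),\quad r_a=O(e^{-L}),\quad\langle u_a,u_b\rangle=\delta_{ab}+o(1),\quad\langle u_a,r_b\rangle=t\mathcal M_{ab}+O(e^{-\sqrt2L}). \tag{19}$$
These estimates are uniform in $S$ near $S_0$. They hold in $C^{n+1}$ with respect to $k$, because differentiation only inserts polynomial weights into exponentially convergent sums.

Apply IMS localization on balls of radius $L/3$ about the wells. The gap above the ground state of one well shows that $h(k)$ has at most $p$ eigenvalues below $-\frac12+2c$, for some $c>0$ independent of large $L$. By (19) it has exactly $p$, all within $O(e^{-L})$ of $-\frac12$.

Let $\Pi(k)$ be their Riesz projection. On $|z+\frac12|=c$, the resolvent and its $k$-derivatives are uniformly bounded. The identity
$$(h-z)^{-1}u_a=\frac{u_a-(h-z)^{-1}r_a}{-\frac12-z}$$
gives $(1-\Pi)u_a=O(e^{-L})$ in $C^{n+1}$. Hence
$$\langle\Pi u_a,(h+\tfrac12)\Pi u_b\rangle=\langle u_a,r_b\rangle+O(e^{-2L}).$$
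Orthonormalize the $\Pi u_a$ by the inverse square root of their Gram matrix. In this frame, $(h+\frac12)/t$ has a matrix $\mathcal M_L(k;S)$ that converges to $\mathcal M(k;S)$ in $C^{n+1}$, uniformly in $S$. It is periodic in $k$, continuous in $S$, and satisfies $\mathcal M_L(-k)=\overline{\mathcal M_L(k)}$.

### Step 3: exact tuning

The Schur complement $S_L(\cdot\,;S)$ of $\mathcal M_L$ converges to $S$ in the same sense. Let $\iota$ be a linear right inverse of $\mathsf j$. For large $L$, the continuous map
$$\xi\longmapsto\xi-\mathsf j\big(S_L(\cdot\,;S_0+\iota\xi)-S_0\big)$$
sends a fixed small closed ball into itself. At a Brouwer fixed point, $S_L$ and $S_0$ have the same $n$-jets on $Z_+$, and by symmetry on all of $Z$.

Taylor's formula and (18) give $\|S_L-S_0\|\le\frac12\|S_0\|$ everywhere, for large $L$. So $S_L$ vanishes on $Z$ and has one eigenvalue of each sign elsewhere. The eliminated block is invertible and has a constant number $N-1$ of negative eigenvalues. By additivity of inertia,
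$$E_N(k)\le-\tfrac12\le E_{N+1}(k),$$
with equality in either inequality exactly on $Z$. This is a semimetal with twofold nodes.

Near a node, block inversion gives $\mathcal M_L^{-1}=\Xi S_L^{-1}\Xi^*+O(1)$. Here $\Xi(k)$ is smooth, and $\Xi(k_*)$ maps $\mathbb C^2$ onto $\ker\mathcal M_L(k_*)$. Compressing to the two-dimensional spectral subspace gives
$$M^{-1}=FS_L^{-1}F^*+O(1),$$
with $F(k)$ smooth and invertible. Therefore $M=C^*S_LC+o(\|S_L\|)$, where $C=F(k_*)^{-1}$. Each node thus has the same type as the corresponding zero of $S_0$.

The rescaled potential $(PL)^2V(PLx)$ is $\mathbb Z^3$-periodic and has the required properties. ∎

## 8. Proof of Theorem 4

By [18], $\varepsilon=E_1$ attains its minimum only at $k=0$. There it is a simple eigenvalue with positive definite Hessian $\mathsf H$. For $E$ near $E_0$, (5) gives
$$X(E)=-\frac12\sum_{p=1}^4\frac{\partial_E^{p-1}}{(p-1)!}\int_{\varepsilon(k)<E}a_p(k)\,\frac{dk}{(2\pi)^3}. \tag{20}$$

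Denote derivatives of $\varepsilon$ by subscripts. Let $u$ be the normalized eigenvector, and put $s_{ab}=\langle u,v_aR^\perp v_bu\rangle$ at $z=\varepsilon(k)$. Second-order perturbation theory gives $s_{12}+s_{21}=-\varepsilon_{12}$. At $k=0$ we may take $u$ real, so $s_{12}=s_{21}$. Expanding the trace yields
$$a_4=\varepsilon_1^2\varepsilon_2^2,\qquad a_3=-2\varepsilon_1\varepsilon_2\varepsilon_{12},\qquad a_2(0)=s_{12}^2+s_{21}^2=\tfrac12\mathsf H_{12}^2.$$

By the analytic Morse lemma, there are coordinates with $\varepsilon=E_0+|\eta|^2/2$. Put $r=\sqrt{2(E-E_0)}$, so that $\partial_E=r^{-1}\partial_r$. The integral of an analytic function over $|\eta|<r$ is an odd convergent power series in $r$. For $p=4,3,2,1$, the integrals in (20) are $O(r^7)$, $O(r^5)$, $O(r^3)$, $O(r^3)$ respectively. So $X$ is an odd convergent power series in $r$.

Likewise $\mathcal N=cr^3(1+O(r^2))$ is an odd convergent power series, with $c=(6\pi^2\sqrt{\det\mathsf H})^{-1}$. Thus $r$ is an odd analytic function of $k_F$, and $r\sim(\det\mathsf H)^{1/6}k_F$. Together with Theorem 1(a), this gives the form $k_FG(k_F^2)$.

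To leading order, the averages of $\varepsilon_1^2\varepsilon_2^2$ and $\varepsilon_1\varepsilon_2$ over the ball are $r^4(\mathsf H_{11}\mathsf H_{22}+2\mathsf H_{12}^2)/35$ and $r^2\mathsf H_{12}/5$. Hence
$$X=-\frac{cr}2\Big[\tfrac12(\mathsf H_{11}\mathsf H_{22}+2\mathsf H_{12}^2)-3\mathsf H_{12}^2+\tfrac32\mathsf H_{12}^2\Big]+O(r^3)=-\frac{cr}4(\mathsf H_{11}\mathsf H_{22}-\mathsf H_{12}^2)+O(r^3).$$
This gives the stated value of $G(0)$. ∎
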